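\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\argdot}{{}\cdot{}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
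\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short proof of Fokas diagonalization on finite intervals and networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aitzhan, Bhandari and Smith proved that the Fokas transform diagonalizes a constant coefficient differential operator, under general boundary or interface conditions, up to a remainder that contributes nothing to the solution of the evolution problem.
We prove their theorem in two short steps.
The first identifies the remainder, with no calculation involving the boundary conditions, as the term that integration by parts produces at one endpoint.
The second shows that the resulting integrand has a primitive, so that all the contours are handled by one estimate.
Two point and network operators are treated together, and inhomogeneous conditions follow by subtraction.
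The proof uses neither complementary boundary forms nor the boundary form formula.
A primitive also gives a short proof of the inversion theorem.
\end{abstract}

\subsection*{MSC2010 classification}
35P10 (primary). 35C15, 35G16, 47A70 (secondary).

\subsection*{Keywords}
Fokas diagonalization, Unified transform method, Initial boundary value problem, Interface problem.

\section{Introduction} \label{sec:Introduction}

The eigenfunction expansions of a nonselfadjoint two point differential operator may diverge, even for a third derivative with separated boundary conditions~\cite{Jac1915}.
The method of Fokas~\cite{Fok1997,FP2001,Smi2012} can nevertheless solve the associated evolution problems, using contour integrals in place of series.
Aitzhan, Bhandari and Smith~\cite{ABS} explained this by a spectral theorem.
They attached to each operator $L$ of order $n$ a transform $\cF$ such that
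\[
    \cF[L\phi](\la) = \la^n\cF[\phi](\la) + \cR[\phi](\la),
\]
and showed that the inverse transform annihilates the Duhamel integral of the remainder $\cR$.
This is their main diagonalization theorem, and our purpose is to give it a simpler proof.

\subsection{Two point and interface differential operators} \label{ssec:Operator}

Fix a number of intervals $m\geq1$ and an order $n\geq2$, and put $N=mn$ and $P=-\ri\partial_x$.
For each $r\in\{1,\ldots,m\}$, let $\omega_r$ be a complex polynomial of degree $n$ and $a_r$ a nonzero complex number.
Let $\Phi$ consist of the lists $\phi=(\phi_1,\ldots,\phi_m)$ of functions on $[0,1]$ with absolutely continuous derivatives of orders $0,\ldots,n-1$.
The \emph{boundary values} of $\phi$ are the $2N$ values of these derivatives at $0$ and $1$, and a \emph{boundary form} is a linear combination of them.
Given a vector $\BB$ of $N$ linearly independent boundary forms, set
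\[
    \cL\phi = \big(\omega_1(P)\phi_1,\ldots,\omega_m(P)\phi_m\big), \qquad
    \Phi_\BB = \{\phi\in\Phi:\BB\phi=\mathbf{0}\},
\]
and let $L$ be the restriction of $\cL$ to $\Phi_\BB$.
Two point operators are the case $m=1$.

In~\cite{ABS}, each $\omega_r$ is monic with no term of degree $n-1$, the temporal coefficients $a_r$ have restricted argument, and $\omega_r$ is real if $a_r$ is imaginary.
We need none of these restrictions.

\subsection{Survey of earlier proofs} \label{ssec:Survey}

Diagonalization with a remainder originates in the augmented eigenfunctions of Fokas and Smith~\cite{FS2016}, who treated two point operators with monomial symbol.
Half line counterparts appear in~\cite{PS2016,Smi2015}, and Smith~\cite{Smi2022} verified the property for three further problems by calculating with their explicit transforms.

The only general proof we know is that of~\cite{ABS}, whose results we cite by their arXiv numbering.
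It computes the remainder from cofactor identities and the boundary form formula~\cite[theorem~11.2.1]{CL1955}, which requires two auxiliary vectors of complementary boundary forms (lemma~15).
The answer involves two characteristic matrices, whose growth is then bounded (lemma~14).
The inverse transform is split into five integrals, which are shown to vanish by three different arguments (theorem~13).
The calculation is revisited for inhomogeneous conditions and for networks (theorems~23,~28 and~32), and networks require a new boundary form formula (appendix~A).

\subsection{Aims \& layout of this work} \label{ssec:Aims}

We replace that argument with two observations.
\begin{description}
    \item[The kernel may be exchanged for a cut off exponential.]
    The remainder is Green's form evaluated at $\phi$ and the kernel of $\cF$.
    For $\phi\in\Phi_\BB$, this sees only the adjoint boundary data of the kernel, and a single exponential, cut off near one endpoint, has the same data.
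    So the remainder has a closed formula in which the boundary conditions do not appear.
    \item[The integrand has a primitive.]
    Hence the shape of the contours is immaterial, and only arcs of one large circle have to be estimated.
\end{description}

Several ingredients are borrowed.
The Stieltjes integration by parts in lemma~\ref{lem:Vanish} is that of~\cite{ABS}, and the estimate on arcs is in the manner of Jordan's lemma.
Our primitive extends to all contours a change of variables made in~\cite{ABS} on one circle.
A cutoff function is used in~\cite[lemma~21]{ABS}, for a different purpose and after the boundary form formula has been applied.
The divided difference in our remainder is the familiar flux in the local relation of the Fokas method~\cite{Fok2002,DTV2014}, and remainders of this shape occur in examples in~\cite{Smi2022}.

The transforms are defined in~\S\ref{sec:TransformPair}.
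The diagonalization theorem is proved in~\S\ref{sec:Diagonalization}, and its inhomogeneous form is deduced in~\S\ref{sec:Inhomogeneous}.
In~\S\ref{sec:Method}, on which the earlier sections do not depend, we derive the inversion theorem and the solution formula.
No result of~\cite{ABS} is assumed.

\subsubsection*{Notational conventions}
We write $D(\sigma,\rho)$ for an open disc and $C(\sigma,\rho)$ for its boundary.
All boundaries are positively oriented.
The signs $\pm$ label the endpoints $x^+=0$ and $x^-=1$.
The pairing is $\langle\phi,\psi\rangle=\sum_r\int_0^1\phi_r\overline{\psi_r}\D x$.
A transform $\cF$ has $2m$ components $\cF_r^\pm$, and identities written without these indices hold for every component.
We abbreviate $\cF[q(\argdot,s)](\la)$ to $\cF[q](\la;s)$.

\section{Fokas transform pair} \label{sec:TransformPair}

\subsection{A change of spectral variable}

Choose $\kappa_r$ so that $\omega_r(\kappa_r\argdot)$ is monic, taking $\kappa_r=1$ if $\omega_r$ is monic.
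The map $w\mapsto w\,(w^n\omega_r(\kappa_r/w))^{-1/n}$ is holomorphic near $0$, where it has value $0$ and derivative $1$, so it has a local inverse $f_r$.
Then $\nu_r(\la)=\kappa_r/f_r(1/\la)$ is holomorphic for $\abs\la$ greater than some $R_0$, and
\begin{equation} \label{eqn:nu}
    \omega_r(\nu_r(\la))=\la^n, \qquad
    \nu_r(\la)=\kappa_r\la+\mathcal{O}(1), \qquad
    \nu_r'(\la)\to\kappa_r \qquad (\la\to\infty).
\end{equation}

\subsection{The forward transform}

Let $\cL^\star$ be obtained from $\cL$ by conjugating the coefficients of each $\omega_r$.
\emph{Green's form} is
\[
    [\phi,\psi] = \langle\cL\phi,\psi\rangle-\langle\phi,\cL^\star\psi\rangle, \qquad \phi,\psi\in\Phi.
\]
It depends only on boundary values, because integration by parts gives, for $k\leq n$,
\begin{equation} \label{eqn:parts}
    \int_0^1\Big((P^ku)\,\overline{v}-u\,\overline{P^kv}\Big)\D x
    = -\ri\sum_{j=0}^{k-1}(P^{k-1-j}u)\,\overline{P^jv}\,\Big\rvert_{x=0}^{x=1}.
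\end{equation}
Let $\BB^\star=(B_1^\star,\ldots,B_N^\star)$ be any vector of boundary forms adjoint to $\BB$.
We use only the property
\begin{equation} \label{eqn:adjoint}
    [\phi,\psi]=0 \quad\mbox{whenever}\quad \BB\phi=\mathbf{0} \mbox{ and } \BB^\star\psi=\mathbf{0}.
\end{equation}
For instance, one may take $B_k^\star\psi=\overline{[u^k,\psi]}$, where the vectors of boundary values of $u^1,\ldots,u^N\in\Phi_\BB$ span those of $\Phi_\BB$.
Write $\BB^\star=\BB^{\star+}+\BB^{\star-}$, where $\BB^{\star\pm}$ collects the terms evaluated at $x^\pm$.

For each of the $N$ pairs $j=(r,\ell)$ with $0\leq\ell\leq n-1$, let $y_j\in\Phi$ have $r$\textsuperscript{th} entry
\[
    \exp\Big(\ri\,\overline{\nu_r(\re^{2\pi\ri\ell/n}\la)}\,x\Big)
\]
and all other entries zero, so that $\cL^\star y_j=\bar\la^ny_j$.
Put $M_{jk}=\overline{B_k^\star y_j}$ and $\Delta(\la)=\det M$.
Wherever $\abs\la>R_0$ and $\Delta(\la)\neq0$, the Fokas transform of an integrable $\phi$ is
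\begin{equation} \label{eqn:Forward}
    \cF_r^\pm[\phi](\la) = \pm\frac{\nu_r'(\la)}{2\pi}\sum_j w_j\langle\phi,y_j\rangle,
    \qquad
    w_j=\sum_k\overline{B_k^{\star\pm}y_{(r,0)}}\,(M^{-1})_{kj}.
\end{equation}
This is the definition of~\cite[\S\S3.3, 7.4]{ABS}, where $M^{-1}$ is written out by Cramer's rule.
Setting $\psi_r^\pm=\sum_j\overline{w_j}y_j$ and multiplying the row vector $w$ by $M$, we may restate it as
\begin{equation} \label{eqn:kernel}
    \cF_r^\pm[\phi](\la)=\pm\frac{\nu_r'(\la)}{2\pi}\langle\phi,\psi_r^\pm\rangle,
    \qquad \cL^\star\psi_r^\pm=\bar\la^n\psi_r^\pm,
    \qquad \BB^\star\psi_r^\pm=\BB^{\star\pm}y_{(r,0)}.
\end{equation}

\subsection{The inverse transform}

The contours must avoid the zeros of $\Delta$.
They are specified by numbers $R>R_0$ and $\epsilon>0$ and a set $Z\subset\CC$ with two properties.
The discs $D(0,R)$ and $D(\sigma,2\epsilon)$, for $\sigma\in Z$, have pairwise disjoint closures, and every zero of $\Delta$ with $\abs\la\geq R$ lies in some $D(\sigma,\epsilon)$.
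In~\cite{ABS}, $Z$ consists of the zeros outside $D(0,R)$ of the determinant formed from the principal part of the operator.
Any such choice will serve here.

Let $Z_r^+=\{\sigma\in Z:\Im\nu_r(\sigma)\geq0\}$ and $Z_r^-=Z\setminus Z_r^+$, and define
\begin{equation} \label{eqn:E}
    E_r^\pm=\big\{\la:\abs\la>R,\ \pm\Im\nu_r(\la)>0,\ \Re(a_r\la^n)>0\big\}\setminus\bigcup_{\sigma\in Z}D(\sigma,2\epsilon).
\end{equation}
These regions have piecewise analytic boundaries.
For $\rho>R$, the contour $\Gamma_r^\pm(\rho)$ consists of the part of $\partial E_r^\pm$ inside $D(0,\rho)$, the circles $C(\sigma,\epsilon)$ with $\sigma\in Z_r^\pm$ and $\abs\sigma<\rho$, and, for the sign $+$ only, the circle $C(0,R)$.
The $r$\textsuperscript{th} component of the inverse transform acts on a pair of functions $F^\pm$ by the principal value
\begin{equation} \label{eqn:Inverse}
    \cF_r^{-1}[F](x)=\lim_{\rho\to\infty}\sum_\pm\int_{\Gamma_r^\pm(\rho)}\re^{\ri\nu_r(\la)x}F^\pm(\la)\D\la.
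\end{equation}
The truncation keeps each small circle whole, as does the proof in~\cite{ABS} when it applies Cauchy's theorem to those circles.
Remark~\ref{rmk:circles} shows that they cannot be cut.

\section{Diagonalization} \label{sec:Diagonalization}

For $\phi\in\Phi$, define the \emph{remainder transform} by
\begin{equation} \label{eqn:Remainder}
    \cR_r^\pm[\phi](\la)=\frac{\ri\nu_r'(\la)}{2\pi}\,\re^{-\ri\nu_r(\la)x^\pm}\big(W_r(\nu_r(\la),P)\phi_r\big)(x^\pm),
    \qquad
    W_r(\mu,p)=\frac{\omega_r(p)-\omega_r(\mu)}{p-\mu}.
\end{equation}
Here $W_r$ is a polynomial of total degree $n-1$.

\begin{thm} \label{thm:Diag}
    For every $\phi\in\Phi_\BB$,
    \begin{subequations}
    \begin{equation} \label{eqn:Diag.1}
        \cF[L\phi](\la)=\la^n\cF[\phi](\la)+\cR[\phi](\la).
    \end{equation}
    Suppose that $q(\argdot,t)\in\Phi$ for each $t\in[0,T]$, and that its boundary values have bounded variation in $t$.
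    Then, for every $r$, every $t\in[0,T]$ and every $x\in(0,1)$,
    \begin{equation} \label{eqn:Diag.2}
        \cF_r^{-1}\left[\int_0^t\re^{a_r\la^n(s-t)}\cR_r[q](\la;s)\D s\right](x)=0.
    \end{equation}
    \end{subequations}
\end{thm}

This contains~\cite[theorems~13 and~28]{ABS}.
The analytic part of the proof is the following lemma, in which $r$ and the sign are fixed and the index $r$ is suppressed.

\begin{lem} \label{lem:Vanish}
    Let $g$ have bounded variation on $[0,t]$, let $j\in\{0,\ldots,n-1\}$, let $\pm\xi>0$, and put
    \[
        G(\mu)=\mu^j\re^{\ri\mu\xi}\int_0^t\re^{a\omega(\mu)(s-t)}g(s)\D s.
    \]
    Then $I(\rho)=\int_{\Gamma^\pm(\rho)}G(\nu(\la))\nu'(\la)\D\la$ tends to $0$ as $\rho\to\infty$.
\end{lem}

\begin{proof}
    The entire function $G$ has a primitive $K$, so the integrand is $(K\circ\nu)'$ and its integral around any closed contour in $\abs\la\geq R$ is zero.
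    Now $\Gamma^\pm(\rho)$ becomes a sum of closed contours once we add the arcs of $C(0,\rho)$ that bound $E^\pm\cap D(0,\rho)$.
    Hence $-I(\rho)$ is the integral along those arcs.

    On the arcs, $\xi\Im\nu(\la)\geq0$, and $z=a\omega(\nu(\la))=a\la^n$ has $\Re z\geq0$.
    Therefore
    \[
        z\int_0^t\re^{z(s-t)}g(s)\D s=g(t)-\re^{-zt}g(0)-\int_0^t\re^{z(s-t)}\D g(s)
    \]
    is bounded by $\abs{g(t)}+\abs{g(0)}$ plus the total variation of $g$.
    As $\nu^j\nu'/z=\mathcal{O}(\rho^{-1})$, there is a constant $c$ such that, for large $\rho$,
    \[
        \abs{I(\rho)}\leq c\int_0^{2\pi}\exp\left(-\abs{\xi\Im\nu(\rho\re^{\ri\theta})}\right)\D\theta.
    \]
    This integrand is at most $1$ and, by equations~\eqref{eqn:nu}, tends to $0$ for all but two values of $\theta$ in $[0,2\pi)$.
    The lemma follows by bounded convergence.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Diag}]
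    Fix $r$ and the sign, and write $\mu=\nu_r(\la)$ and $y=y_{(r,0)}$.
    Let $\chi$ be smooth, equal to $1$ near $x^\pm$ and to $0$ near the other endpoint.
    By equations~\eqref{eqn:kernel}, $\BB^\star(\psi_r^\pm-\chi y)=\mathbf{0}$.
    So, for $\phi\in\Phi_\BB$, equations~\eqref{eqn:kernel} and~\eqref{eqn:adjoint} give
    \[
        \cF_r^\pm[L\phi](\la)-\la^n\cF_r^\pm[\phi](\la)
        =\pm\frac{\nu_r'(\la)}{2\pi}[\phi,\psi_r^\pm]
        =\pm\frac{\nu_r'(\la)}{2\pi}[\phi,\chi y].
    \]
    With $u=\phi_r$ and $v=\chi\re^{\ri\bar\mu x}$, the right side of equation~\eqref{eqn:parts} is $\pm\ri\re^{-\ri\mu x^\pm}\sum_{j<k}\mu^j(P^{k-1-j}\phi_r)(x^\pm)$.
    Summing against the coefficients of $\omega_r$ yields $[\phi,\chi y]=\pm\ri\re^{-\ri\mu x^\pm}(W_r(\mu,P)\phi_r)(x^\pm)$, which proves equation~\eqref{eqn:Diag.1}.

    By definition~\eqref{eqn:Remainder},
    \[
        \re^{\ri\mu x}\cR_r^\pm[q](\la;s)=\nu_r'(\la)\,\re^{\ri\mu(x-x^\pm)}\sum_{j=0}^{n-1}\mu^jg_j(s),
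    \]
    where each $g_j$ is a fixed linear combination of boundary values of $q$, so has bounded variation.
    Equation~\eqref{eqn:Diag.2} follows on applying lemma~\ref{lem:Vanish} to each term, with $\xi=x-x^\pm$.
\end{proof}

\begin{eg} \label{eg:SecondOrder}
    If $\omega_r(\mu)=\mu^2$, then $\nu_r(\la)=\la$ and $W_r(\mu,p)=p+\mu$.
    Whatever the boundary or interface conditions,
    \[
        \cR_r^\pm[\phi](\la)=\frac{1}{2\pi}\re^{-\ri\la x^\pm}\big(\phi_r'(x^\pm)+\ri\la\phi_r(x^\pm)\big).
    \]
\end{eg}

\begin{rmk}
    Where $L-\la^n$ is invertible, equation~\eqref{eqn:Diag.1} says that $\cF[f](\la)=\cR[(L-\la^n)^{-1}f](\la)$.
    Thus the Fokas transform is a boundary trace of the resolvent, and the boundary conditions enter it only through the resolvent.
\end{rmk}

\begin{rmk} \label{rmk:circles}
    Read literally,~\cite[definition~4]{ABS} also cuts the small circles at $\abs\la=\rho$.
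    The limit in equation~\eqref{eqn:Diag.2} may then fail to exist.
    In example~\ref{eg:SecondOrder}, take $m=1$, $a=\ri$, Dirichlet conditions, $Z=\{k\pi:k\in\mathbb{Z},\ \abs{k\pi}>R\}$, $t>0$ and $q(x,s)=\sin\pi x$.
    Equation~\eqref{eqn:Diag.1} forces $\cR^+[q]=1/2$.
    For $\rho=k\pi$, the cut circles about $\pm\rho$ would add to the truncated integral the term
    \[
        \int_{\la_0}^{\bar\la_0}\sin(\la x)\big(1-\re^{-\ri\la^2t}\big)\frac{\D\la}{\la^2},
    \]
    where $\la_0$ is the upper point of $C(0,\rho)\cap C(\rho,\epsilon)$.
    Integration by parts along the vertical chord shows that its modulus is asymptotic to $\abs{\sin(\la_0x)}\re^{2\epsilon\rho t}/(2t\rho^3)$.
    This tends to infinity, since $\abs{\sin(\la_0x)}\geq\sinh(x\Im\la_0)$ and $\Im\la_0\to\epsilon$.
\end{rmk}

\section{Inhomogeneous problems} \label{sec:Inhomogeneous}

The forms in $\BB$ are independent, so there is a linear map $\Lambda:\CC^N\to\Phi$ with $\BB\Lambda\hh=\hh$.
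For any such map, put
\[
    \cH[\hh](\la)=\cF[(\cL-\la^n)\Lambda\hh](\la), \qquad
    \widetilde\cR[\phi]=\cR[\phi-\Lambda\BB\phi].
\]

\begin{cor} \label{cor:Inhomogeneous}
    If $\phi\in\Phi$ and $\BB\phi=\hh$, then
    \[
        \cF[\cL\phi](\la)=\la^n\cF[\phi](\la)+\widetilde\cR[\phi](\la)+\cH[\hh](\la).
    \]
    For $q$ as in theorem~\ref{thm:Diag}, equation~\eqref{eqn:Diag.2} also holds with $\widetilde\cR$ in place of $\cR$.
\end{cor}

\begin{proof}
    Apply theorem~\ref{thm:Diag} to $\phi-\Lambda\hh$, which lies in $\Phi_\BB$, and to $q-\Lambda\BB q$, whose boundary values are linear combinations of those of $q$.
\end{proof}

This contains~\cite[theorems~23 and~32]{ABS}, including their formula for the boundary term.
That formula is $\hh\odot\BB_{\mathrm c}^\star\psi$, where $\odot$ is the sesquilinear dot product, $\cF_r^\pm=\langle\argdot,\psi\rangle$, and the complementary forms are such that $(\BB,\BB_{\mathrm c})$ has rank $2N$ and $[u,v]=\BB u\odot\BB_{\mathrm c}^\star v+\BB_{\mathrm c}u\odot\BB^\star v$.
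Given such forms, choose $\Lambda$ with $\BB_{\mathrm c}\Lambda=0$.
Then $\cH_r^\pm[\hh]=[\Lambda\hh,\psi]=\hh\odot\BB_{\mathrm c}^\star\psi$.

\section{Fokas transform method} \label{sec:Method}

Unlike $\cR[\phi]$, the function $\cF[\phi]$ has poles, and the inversion proof moves contours within the discs $D(\sigma,2\epsilon)$, as does the proof in~\cite{ABS}.
In this section only, we therefore suppose that $\rho\to\infty$ through radii for which $C(0,\rho)$ misses the closures of those discs.
For the set $Z$ of~\cite{ABS}, such radii exist once $\epsilon$ is small.
Indeed, $Z$ consists of zeros of a nonzero entire function of exponential type, so $D(0,\rho)$ contains at most $c\rho$ of its points for some constant $c$, and the excluded radii have upper density at most $4c\epsilon$.

\subsection{Validity theorem}

Define $\hat E_r^\pm$ by reversing the inequality $\Re(a_r\la^n)>0$ in equation~\eqref{eqn:E}.
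The hypothesis under which~\cite[theorems~10 and~26]{ABS} assert inversion is the following.

\begin{asm} \label{asm:Main}
    For every $r$ and every $x\in(0,1)$,
    \[
        \lim_{\rho\to\infty}\sum_\pm\int_{\partial\hat E_r^\pm\cap D(0,\rho)}\re^{\ri\nu_r(\la)x}\cF_r^\pm[\phi](\la)\D\la=0.
    \]
\end{asm}

\begin{thm} \label{thm:Valid}
    If $\phi$ is continuously differentiable and satisfies assumption~\ref{asm:Main}, then $\cF_r^{-1}[\cF_r[\phi]](x)=\phi_r(x)$ for every $r$ and every $x\in(0,1)$.
\end{thm}

\begin{proof}
    Let $S(\rho)$ be the sum of the truncated integrals in $\cF_r^{-1}[\cF_r[\phi]](x)$ and in assumption~\ref{asm:Main}.
    We must show that $S(\rho)\to\phi_r(x)$.
    By Cauchy's theorem, we may replace each $C(\sigma,\epsilon)$ by $C(\sigma,2\epsilon)$.

    The sets $D(0,R)$, $D(\sigma,2\epsilon)$, $E_r^\pm$ and $\hat E_r^\pm$ tile $D(0,\rho)$.
    Give $D(0,R)$ the sign $+$, and $D(\sigma,2\epsilon)$ the sign for which $\sigma\in Z_r^\pm$.
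    Then $S(\rho)$ integrates $\re^{\ri\nu_rx}\cF_r^\pm[\phi]$ around each tile of sign $\pm$, omitting the edges on $C(0,\rho)$.
    Edges between tiles of equal sign cancel.
    There remains the boundary $\gamma$ between the positive and negative tiles, with integrand
    \[
        \re^{\ri\nu_rx}\big(\cF_r^+[\phi]-\cF_r^-[\phi]\big)=G(\nu_r)\nu_r',
        \qquad
        G(\mu)=\frac{\re^{\ri\mu x}}{2\pi}\int_0^1\re^{-\ri\mu\xi}\phi_r(\xi)\D\xi.
    \]
    This identity, which appears in~\cite{FS2016,ABS}, holds because the two vectors $w$ in equation~\eqref{eqn:Forward} sum to row $(r,0)$ of $MM^{-1}$.

    Since $G$ is entire, the integrand again has a primitive.
    For large $\rho$, equations~\eqref{eqn:nu} show that $\arg\nu_r$ increases strictly, by $2\pi$ in total, around $C(0,\rho)$.
    So $\gamma$ is closed up by the single arc of $C(0,\rho)$ on which $\Im\nu_r>0$, and along this arc $\nu_r$ runs from a real number $\mu_+=\abs{\kappa_r}\rho+\mathcal{O}(1)$ to a real number $\mu_-=-\abs{\kappa_r}\rho+\mathcal{O}(1)$.
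    Hence $S(\rho)=\int_{\mu_-}^{\mu_+}G(\mu)\D\mu$.
    As $G(\mu)\to0$ for real $\mu\to\pm\infty$, the Fourier inversion theorem gives $S(\rho)\to\phi_r(x)$.
\end{proof}

\subsection{Solution representation}

Take $a_1=\cdots=a_m=a$, and consider on $(0,1)\times(0,T)$ the problem
\begin{equation} \label{eqn:IBVP}
    \partial_tq+a\cL q=\cQ, \qquad q(\argdot,0)=Q, \qquad \BB q(\argdot,t)=\hh(t).
\end{equation}
A problem with a different coefficient $a_r$ on each interval takes this form if $\omega_r$ is replaced by $a_r\omega_r/a$ before the transforms are defined.

\begin{thm} \label{thm:Solution}
    Let $q$ solve problem~\eqref{eqn:IBVP} and satisfy the hypotheses of theorem~\ref{thm:Diag}.
    Suppose that $q$ is absolutely continuous in $t$, that $\partial_tq$ and $\cQ$ are integrable, and that $q(\argdot,t)$ satisfies assumption~\ref{asm:Main}.
    Then, for $x\in(0,1)$,
    \[
        q_r(x,t)=\cF_r^{-1}\left[\re^{-a\la^nt}\cF_r[Q](\la)+\int_0^t\re^{a\la^n(s-t)}\Big(\cF_r[\cQ](\la;s)-a\cH_r[\hh(s)](\la)\Big)\D s\right](x).
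    \]
\end{thm}

\begin{proof}
    The deduction is that of~\cite{ABS}.
    By Fubini's theorem and corollary~\ref{cor:Inhomogeneous}, $\cF[q](\la;\argdot)$ is absolutely continuous and, almost everywhere,
    \[
        (\partial_t+a\la^n)\cF[q]=\cF[\cQ]-a\cH[\hh]-a\widetilde\cR[q].
    \]
    Solve this ODE and apply $\cF_r^{-1}$.
    Theorem~\ref{thm:Valid} recovers $q_r$ on the left, and corollary~\ref{cor:Inhomogeneous} removes the term containing $\widetilde\cR$.
\end{proof}

\begin{rmk}
    The solution formulae of~\cite[theorems~31 and~33]{ABS} keep each $\omega_r$ monic and evolve $\cF_r$ by $\re^{-a_r\la^nt}$.
    This fails in general for unequal $a_r$, because $\cF_r$ involves every component of $q$.
    Take $m=2$, $\omega_r(\mu)=\mu^2$ and $a_r=r$, with conditions
    \[
        \phi_1(0)=\phi_2(1)=0, \qquad \phi_1(1)=\phi_2(0), \qquad \phi_1'(1)=\phi_2'(0),
    \]
    and let $Q=(\sin\frac{\pi x}{2},\cos\frac{\pi x}{2})$, an eigenfunction of $L$.
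    Equation~\eqref{eqn:Diag.1} gives $\cF[Q]=\cR[Q]/(\frac{\pi^2}{4}-\la^2)$, so assumption~\ref{asm:Main} holds by example~\ref{eg:SecondOrder} and Jordan's lemma.
    By theorem~\ref{thm:Solution} with $a=a_r$, the $r$\textsuperscript{th} component of the cited formula equals $\re^{-a_r\pi^2t/4}Q_r(x)$.
    This violates $q_1(1,t)=q_2(0,t)$ for $t>0$.
    The diagonalization theorems are unaffected.
\end{rmk}

\section{Conclusion} \label{sec:Conclusion}

Fokas diagonalization uses the boundary conditions only through the defining property~\eqref{eqn:adjoint} of their adjoint.
It uses the contours only through the fact that they can be closed by arcs on which $\Re(a_r\la^n)\geq0$ and $\pm\Im\nu_r(\la)\geq0$.
This is why one short argument covers intervals and networks, with no regularity or wellposedness hypothesis on $L$.
Those properties matter for inversion, through assumption~\ref{asm:Main}.
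The problem of characterizing the operators that satisfy that assumption, raised in~\cite{ABS}, is not addressed here.

\end{document}
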